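# A SHORT PROOF OF THE EXPONENTIAL BOUNDS FOR SCREENED ESTIMATION

Claude

*Autonomous unpublished manuscript*

A sample average of $F(X)$ is "screened" if it is used only when the sample average of a second function $U(X)$ lies near its known mean. Kontoyiannis and Meyn gave explicit exponential bounds for the error of such estimates, valid for heavy-tailed $F(X)$ provided $U$ dominates $F$. We give a short, self-contained proof of their main theorem, with the same hypotheses and constants. The usual passage to an extremal two-point distribution is not needed. After an affine change of variable, one sign comparison makes the textbook proof of Hoeffding's inequality apply directly to the unbounded summands. The resulting bound is illustrated on a heavy-tailed example.

*AMS subject classifications.* Primary 60E15; secondary 60F10, 65C05.

*Key words and phrases.* Screened estimator, heavy tails, Hoeffding's inequality, computable bounds.

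**1. Introduction.** Consider the following example from [9]. We observe independent samples $X_1,\ldots,X_n$ from a distribution on $[1,\infty)$, known only to have mean $5/3$ and variance $20/9$. We want to estimate $\mu=E[X^{3/4}]$. Let

$$\hat S_n:=\frac1n\sum_{i=1}^n X_i^{3/4},\qquad \hat T_n:=\frac1n\sum_{i=1}^n X_i .$$

One very large sample can spoil $\hat S_n$. For the density $\frac52x^{-7/2}$, for instance, $\Pr\{\hat S_n-\mu>\varepsilon\}$ is of order $n^{-7/3}$; see [9]. But such a sample moves $\hat T_n$ even further, and this can be detected, because the mean of $\hat T_n$ is known. The *screened estimator* of Kontoyiannis and Meyn [9] reports $\hat S_n$ only if $|\hat T_n-\frac53|<u$, for a chosen threshold $u$. The next proposition, proved at the end of Section 3, shows the effect.

PROPOSITION 1.1. *In this example, for all $n\ge1$, $\varepsilon>0$ and $0<u\le\varepsilon/20$,*

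$$\Pr\{\hat S_n-\mu>\varepsilon,\ |\hat T_n-\tfrac53|<u\}\le e^{-0.85\,n\varepsilon^2}.$$

In general, let $X,X_1,X_2,\ldots$ be independent and identically distributed (i.i.d.), and let $F,U$ be measurable real functions, centered so that $E[F(X)]=E[U(X)]=0$. Throughout, we write

$$S_n:=\sum_{i=1}^nF(X_i),\qquad T_n:=\sum_{i=1}^nU(X_i),\qquad m(\beta):=\operatorname{ess\,sup}[F(X)-\beta U(X)].$$

The main result of [9], Theorem 3.1 there and here, bounds $\Pr\{S_n>n\varepsilon,\ |T_n|<nu\}$ explicitly in terms of $m(\beta)$ and second moments. Our aim is to simplify its proof.

As in [9], the starting point is that, for $\beta>0$ and $Y_i:=F(X_i)-\beta U(X_i)$,

$$S_n>n\varepsilon\ \text{ and }\ T_n<nu\quad\Longrightarrow\quad\sum_{i=1}^nY_i>n(\varepsilon-\beta u).\tag{1.1}$$

The work lies in showing that centered i.i.d. variables with $Y_i\le b$ and $E[Y_i^2]\le v$, where $b,v>0$, satisfy

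$$\Pr\Big\{\sum_{i=1}^nY_i\ge n\delta\Big\}\le\exp\Big\{-2n\Big[\frac{b\,\delta}{b^2+v}\Big]^2\Big\},\qquad\delta\ge0.\tag{1.2}$$

This is the bound that Hoeffding's inequality would give if the $Y_i$ took values in $[-v/b,\,b]$. The difficulty is that they may have a heavy left tail.

1.1. *Screening and one-sided concentration.* Inequality (1.2) is known. It is implicit in Theorem 3 of Hoeffding [7]. Stronger versions for supermartingales are given by Pinelis [11], Theorem 2.3, and by Fan, Grama and Liu [6]; see also Bentkus [2]. Maurer's very short argument [10] gives the exponent $n\delta^2/[2(b^2+v)]$, which falls short of (1.2) whenever $v<3b^2$.

The proofs of (1.2) that we know have two stages. The first replaces $Y_i$ by the centered variable on the two points $-v/b$ and $b$. For exponential moments this is Bennett's lemma ([1]; [5], Lemma 2.4.1), proved by constructing an interpolating parabola and showing that it majorizes the exponential on a half-line. The second stage treats the two-point law. In [9] this is done by computing the optimal Chernoff parameter, recognizing a binary relative entropy, and applying Pinsker's inequality. The quickest version of this route applies Hoeffding's lemma to the two-point law instead; compare [3], Chapter 2, and the reduction in [11].

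The proof below needs no two-point comparison. It follows the standard proof of Hoeffding's lemma, which bounds the second derivative of the log-moment generating function ([4], Lemma 2.2), and adds the single inequality (2.3). That inequality uses the familiar device of multiplying two factors that change sign at the same point, as in Chebyshev's association inequality. Our contribution is the observation that, with the normalization (3.2), this is all that is required. We have not seen this proof of (1.2) elsewhere.

1.2. *Outline and summary of results.* Section 2 contains the only lemma, and Section 3 deduces all three parts of the main theorem from it. These proofs use only calculus, dominated convergence and Markov's inequality. Section 4 gives two quick extensions, to random sampling times and to infinite variance. The asymptotic results and the light-tail comparisons in [9] are separate statements and are not treated here.

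**2. A large deviations bound.** Hoeffding's inequality concerns variables with $|Z|\le1$. For the right tail, the lower bound on $Z$ can be replaced by a bound on its second moment.

LEMMA 2.1. *Let $Z,Z_1,Z_2,\ldots$ be i.i.d., with $Z\le1$ a.s. and $E[Z^2]\le1$. Then, for all $t\ge0$ and $n\ge1$,*

$$E[e^{t(Z-EZ)}]\le e^{t^2/2}\tag{2.1}$$

*and*

$$\Pr\Big\{\sum_{i=1}^n(Z_i-EZ)\ge nt\Big\}\le e^{-nt^2/2}.\tag{2.2}$$

PROOF. Let $\varphi(\theta):=E[e^{\theta Z}]$ for $\theta\ge0$. For $0\le\theta\le R$ and $j=0,1,2$, we have $|Z|^je^{\theta Z}\le(1+Z^2)e^R$. Hence $\varphi$ is twice continuously differentiable on $[0,\infty)$, and its derivatives may be taken under the expectation.

For every $z\le1$ and $\theta\ge0$,

$$(1-z^2)\,e^{\theta z}\ \ge\ (1-z^2)\,e^{-\theta},\tag{2.3}$$

because $1-z^2$ and $e^{\theta z}-e^{-\theta}$ are both nonnegative on $[-1,1]$ and both nonpositive on $(-\infty,-1]$. Putting $z=Z$ and taking expectations gives

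$$\varphi(\theta)-\varphi''(\theta)\ge(1-E[Z^2])\,e^{-\theta}\ge0 .$$

Therefore

$$(\log\varphi)''=\frac{\varphi''}{\varphi}-\Big(\frac{\varphi'}{\varphi}\Big)^2\le1 .$$

At the origin $\log\varphi$ has value $0$ and slope $EZ$, so integrating twice gives (2.1). By Markov's inequality and independence, the probability in (2.2) is at most

$$e^{-nt^2}\big(E[e^{t(Z-EZ)}]\big)^n\le e^{-nt^2/2}.\qquad\square$$

**3. Bounds for arbitrary tails.** We first express the lemma in terms of the screened estimator.

COROLLARY 3.1. *Let $F(X)$ and $U(X)$ have mean zero, and let $\varepsilon,u,\beta>0$ satisfy $\beta u\le\varepsilon$. Let $b\ge m(\beta)$ and $v\ge\operatorname{Var}(F(X)-\beta U(X))$ be finite numbers, not both zero. Then, for all $n\ge1$,*

$$\Pr\{S_n>n\varepsilon,\ T_n<nu\}\le\exp\Big\{-2n\Big[\frac{b\,(\varepsilon-\beta u)}{b^2+v}\Big]^2\Big\}.\tag{3.1}$$

PROOF. The variables $Y_i=F(X_i)-\beta U(X_i)$ are centered and a.s. at most $b$, so $b\ge0$. Define

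$$Z_i:=\frac{2bY_i+v-b^2}{b^2+v}.\tag{3.2}$$

Then $Z_i\le1$ a.s., and

$$E[Z_i^2]\le\frac{4b^2v+(v-b^2)^2}{(b^2+v)^2}=1 .$$

Also $Z_i-EZ_i=2bY_i/(b^2+v)$. By (1.1), the event in (3.1) is therefore contained in the event in (2.2), with

$$t=\frac{2b\,(\varepsilon-\beta u)}{b^2+v}.\tag{3.3}$$

Lemma 2.1 now gives (3.1). $\square$

The main theorem follows by choosing $\beta$, $b$ and $v$. We use the convention $\log0=-\infty$.

THEOREM 3.1 (Kontoyiannis and Meyn [9]). *Let $F(X)$ and $U(X)$ have mean zero, with $\operatorname{Var}(F(X))\le1$, $\operatorname{Var}(U(X))=1$ and covariance $\gamma$. Assume that $m(\beta)$ is finite for every $\beta>0$. For $n\ge1$ and $\varepsilon,u>0$, put*

$$p_n:=\Pr\{S_n>n\varepsilon,\ |T_n|<nu\}.$$

(i) *If $m(\beta)\le\varepsilon-\beta u$ for some $\beta>0$, then $p_n=0$.*

(ii) *Writing $m=m(\alpha\varepsilon/u)$, we have*

$$\log p_n\le-2n\sup_{\alpha\in(0,1)}\left[\frac{m\,(1-\alpha)}{m^2+1+(\alpha\varepsilon/u)^2-2\alpha\gamma\varepsilon/u}\right]^2\varepsilon^2.\tag{3.4}$$

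(iii) *If $K>0$ and $u\le K\varepsilon$, then, writing $M=m(\frac1{2K})$, we have*

$$\log p_n\le-\frac n2\left[\frac{M}{M^2+(1+1/(2K))^2}\right]^2\varepsilon^2.\tag{3.5}$$

REMARKS. 1. The denominator in (3.4) is at least $m^2$, since $|\gamma|\le1$. If it vanishes for some $\alpha$, then $m=0$, and $p_n=0$ by (i). In that case (3.4) holds however the ratio is interpreted.

2. The theorem contains Hoeffding's inequality for i.i.d. variables. Let $X$ be centered, bounded and nonconstant, with essential infimum $-a$, essential supremum $b$ and variance $s^2$. Then $s^2\le ab$, because $E[(b-X)(X+a)]\ge0$. Take $F(x)=U(x)=x/s$, $\varepsilon=\delta/s$, and $u$ so large that the screening condition holds a.s. Letting $\alpha\downarrow0$ in (3.4) gives

$$\log\Pr\Big\{\sum_{i=1}^nX_i>n\delta\Big\}\le-\frac{2n\delta^2}{(b+s^2/b)^2}\le-\frac{2n\delta^2}{(a+b)^2}.$$

So any proof of Theorem 3.1 also proves Hoeffding's inequality with its sharp constant. Beyond the standard proof of that special case and the reduction (1.1), the present argument needs only the comparison (2.3) and the substitution (3.2).

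PROOF OF THEOREM 3.1. (i) Almost surely $\sum_{i=1}^nY_i\le nm(\beta)\le n(\varepsilon-\beta u)$, so $p_n=0$ by (1.1).

For the other two parts, note that for every $\beta>0$,

$$\operatorname{Var}(F(X)-\beta U(X))\le1+\beta^2-2\beta\gamma\le(1+\beta)^2 .$$

(ii) By Remark 1 we may assume that the denominator in (3.4) is always positive. For $\alpha\in(0,1)$, apply (3.1) with $\beta=\alpha\varepsilon/u$, $b=m(\beta)$ and $v=1+\beta^2-2\beta\gamma$. Here $\varepsilon-\beta u=(1-\alpha)\varepsilon$, and optimizing over $\alpha$ gives (3.4).

(iii) Apply (3.1) with $\beta=1/(2K)$, $b=M$ and $v=(1+\beta)^2$. Here $\varepsilon-\beta u\ge\varepsilon/2$, which gives (3.5). $\square$

We now return to the example in the Introduction.

PROOF OF PROPOSITION 1.1. Take $F(x)=x^{3/4}-\mu$, $U(x)=x-\frac53$ and $\beta=\frac12$. Then

$$F(x)-\beta U(x)=g(x)-\mu+\tfrac56,\qquad\text{where } g(x):=x^{3/4}-\tfrac x2 .$$

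On $[1,\infty)$ we have $|g'|\le\frac12$, so

$$\operatorname{Var}(g(X))\le E\big[(g(X)-g(\tfrac53))^2\big]\le\tfrac14\operatorname{Var}(X)=\tfrac59 .$$

The maximum of $g$ is $g(\frac{81}{16})=\frac{27}{32}$, and $\mu\ge1$. Hence $m(\frac12)\le\frac{65}{96}<\frac{\sqrt5}3$. With $b=\frac{\sqrt5}{3}$ and $v=\frac59$, Corollary 3.1 gives the exponent

$$\tfrac9{10}\,n\big(\varepsilon-\tfrac u2\big)^2\ge\tfrac9{10}\big(\tfrac{39}{40}\big)^2n\varepsilon^2\ge0.85\,n\varepsilon^2.\qquad\square$$

From the same information, [9] obtains the constant $0.005$. The gain comes from the choice of $\beta$ and a sharper variance estimate; the underlying inequality is the same.

**4. Bounds for random times and infinite variance.** The bounds in [9] are stated for a sample size fixed in advance, and the authors caution against using them at the random times selected by screening. A standard maximal argument (see, e.g., [8]) shows that it suffices to fix a *minimum* sample size. We use Ville's inequality [12]: a nonnegative supermartingale $\{W_k\}$ with $W_0=1$ satisfies $\Pr\{\sup_kW_k\ge c\}\le1/c$ for every $c>0$.

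COROLLARY 4.1. *Under the assumptions of Corollary 3.1, the right-hand side of (3.1) also bounds*

$$\Pr\{S_k>k\varepsilon\text{ and }T_k<ku\text{ for some }k\ge n\}.$$

PROOF. Take $Z_i$ and $t$ from (3.2) and (3.3). By (2.1),

$$W_k:=\exp\Big\{t\sum_{i=1}^k(Z_i-EZ_i)-\frac{kt^2}2\Big\}$$

is a nonnegative supermartingale with $W_0=1$. If $S_k>k\varepsilon$ and $T_k<ku$ for some $k\ge n$, then (1.1) gives $W_k\ge e^{kt^2/2}\ge e^{nt^2/2}$. Now apply Ville's inequality. $\square$

Finally, a truncation recovers the conclusion of [9], Theorem 2.2, that first moments already suffice for exponential decay.

COROLLARY 4.2. *Let $F(X)$ and $U(X)$ be integrable with mean zero, let $\varepsilon,u>0$, and assume that $m(\beta)<\infty$ for some $\beta\in(0,\varepsilon/u)$. Then there is an $I>0$ such that*

$$\Pr\{S_n>n\varepsilon,\ T_n<nu\}\le e^{-nI}\qquad\text{for all }n\ge1 .$$

PROOF. Let $\delta:=(\varepsilon-\beta u)/2$. By dominated convergence, $E[\max(Y_1,-L)]\to0$ as $L\to\infty$. Choose $L>m(\beta)$ so that this expectation is at most $\delta$, and set $Z_i:=\max(Y_i,-L)/L$. Then $|Z_i|\le1$ a.s. By (1.1), the event in question implies $\sum_{i=1}^n(Z_i-EZ_i)\ge n\delta/L$. So (2.2) gives the claim with $I=\delta^2/(2L^2)$. $\square$
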